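\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{rmk}[dfn]{Remark}
\newtheorem{lem}[dfn]{Lemma}

\newcommand{\midd}{\,|\,}
\newcommand{\W}{\mathcal{W}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\p}{\partial}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\h}{\mathfrak{h}}

\newenvironment{prf}{\noindent \textit{Proof} \ }{\hfill $\Box$\medskip}
\newenvironment{prfn}[1]{\medskip\noindent \textit{Proof of #1} \ }{\hfill $\Box$\medskip}

\begin{document}
\title{A Short Proof of the Uniqueness Theorem of $\W$-Constraints for Simple Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liu, Yang and Zhang proved that the $\W$-constraints of Bakalov and Milanov determine the total
descendant potential of a simple singularity up to a constant factor. We give a shorter proof, which
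is the same for all ADE types. It needs no Jacobian determinant, no normal form for the invariants of
the Weyl group, and no adjustment of the generators of the $\W$-algebra.
\end{abstract}

\section{Introduction}

By Witten's conjecture \cite{W}, proved by Kontsevich \cite{Ko}, the partition function of
two-dimensional topological gravity is a tau function of the KdV hierarchy which solves the string
equation. Equivalently, it is a power series in $t^0,t^1,\dots$ that satisfies the Virasoro
constraints $L_m\tau=0$, $m\ge-1$. These linear equations fix $\tau$ once $\tau(0)$ is given.

This is the case $A_1$ of a statement about all simple singularities. Bakalov and Milanov \cite{BM}
showed that the total descendant potential of such a singularity is annihilated by the nonnegative
modes of the corresponding $\W$-algebra, and they conjectured that this property characterizes it.
For type $A$ the answer was known from the work of Adler and van Moerbeke \cite{AvM}. The conjecture
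was proved in general by Liu, Yang and Zhang \cite{LYZ}. Later, Milanov \cite{Mi} identified the
constraints of type $A$ with a topological recursion, and Borot, Bouchard, Chidambaram, Creutzig and
Noshchenko \cite{BBCCN} realized the constraints of types $A$, $D$ and $E$, one family at a time, as
higher Airy structures in the sense of \cite{KS}. The latter approach also constructs the solution.

The proof in \cite{LYZ} makes each constraint begin with a single coordinate derivative. For this the
basic invariants of the Weyl group are brought to a normal form, by means of the factorization of their
Jacobian and with an extra step in type $D_{2n}$. The generators of the $\W$-algebra are chosen to match.
The constraints are then expanded in powers of the shifted variable, the top coefficient is shown to
vanish, and the next one is computed. In the present paper we show that this preparation can be omitted.

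To explain the method, we look first at the $A_1$ singularity. If $\deg t^p=p+\frac12$, then
\[L_{p-1}=-\frac{(2p+1)!!}{2^{p}}\frac{\p}{\p t^p}+\mbox{an operator of higher degree},\qquad p\ge0.\]
So the lowest homogeneous component of a nonzero solution has no nonzero derivative, and is a constant.
This grading and this last step are those of \cite{LYZ}, and we keep them. In general, we regard the
dilaton shift as a translation by a vector $v$ of the Cartan subalgebra. The lowest part of the field
attached to an invariant polynomial $I$ is then the free field of the gradient $\nabla I(v)$, by the
Leibniz rule. There is no need to know these gradients; it is enough that they span. This follows by
differentiating the single invariant
\[x\mapsto\prod_{g\in W}(gx-v\midd a)\]
at $x=v$, where only one of its factors vanishes.

The paper is arranged as follows. Section 2 fixes the notation and states the theorem. Section 3
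contains the proof. In Section 4, which the proof does not use, we write down the resulting recursion
and consider the $D_4$ singularity.

\section{$\W$-algebras and their twisted modules}\label{sec-2}

In this section we recall the definition of the constraints from \cite{BM}, in the notation of \cite{LYZ}.

Let $Q$ be a root lattice of ADE type with simple roots $\alpha_1,\dots,\alpha_\ell$, bilinear form
$(\ \midd\ )$ and Weyl group $W$, and put $\h=\C\otimes_\Z Q$. We use the form to regard $S(\h)$ as the
ring of polynomial functions on $\h$. Let $\sigma\in W$ be a Coxeter transformation, $h$ its order, and
$\zeta=e^{2\pi\sqrt{-1}/h}$. The eigenvalues of $\sigma$ are $\zeta^{m_j}$, where the exponents satisfy
\[1=m_1<m_2\le\dots\le m_\ell=h-1.\]
Fix a basis of $\h$ with $\sigma\phi^j=\zeta^{m_j}\phi^j$ and
$(\phi^i\midd\phi^j)=\delta_{i+j,\ell+1}$. Its dual basis is $\phi_j=\phi^{\ell+1-j}$.

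The Fock space $\F=S(\h[t^{-1}]t^{-1})$, graded by $\deg\phi\,t^{-k}=k$, is a vertex subalgebra of the
lattice vertex algebra $V_Q$. The $\W$-algebra $\W\subset\F$ is the common kernel of the screening
operators ${e^{\alpha_i}}_{(0)}$, $i=1,\dots,\ell$. Its generators are described by the following
theorem, which is part of the setting of the problem.

\begin{thm}[\cite{FF, FI}]\label{thm-gen}
The vertex algebra $\W$ is generated by homogeneous elements $w_i=I_i+J_i$ of degree $m_i+1$,
$i=1,\dots,\ell$. Here $I_1,\dots,I_\ell$ generate the ring $S(\h)^W$, which is embedded in $\F$ by
$\phi\mapsto\phi\,t^{-1}$, and each $J_i$ lies in the ideal generated by the $\phi\,t^{-k}$ with $k\ge2$.
\end{thm}

Let $M$ be the ring of polynomials, and $\hat M$ the ring of formal power series, in the variables
$t^{j,p}$ ($1\le j\le\ell$, $p\ge0$). Define fields
$\phi(\lambda)=\sum_{n\in\frac1h\Z}\phi_{(n)}\lambda^{-n-1}$, depending linearly on $\phi\in\h$, by
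\begin{equation}
\phi^j_{(n)}=\frac{\Gamma(n+1)}{\Gamma(m_j/h)}\frac{\p}{\p t^{j,p}},\qquad
(\phi_j)_{(-n)}=\frac{\Gamma(m_j/h)}{\Gamma(n)}\,t^{j,p},\qquad n=p+\frac{m_j}{h}, \label{boson}
\end{equation}
all other modes of the basis vectors being zero. The field $Y^M(\phi\,t^{-1},\lambda)$ of the
$\sigma$-twisted $\F$-module $M$ is obtained from $\phi(\lambda)$ by the dilaton shift, which replaces
$t^{1,1}$ with $t^{1,1}-1$. This variable occurs only in $(\phi_1)_{(-1-1/h)}=h\,t^{1,1}$, so
\begin{equation}
Y^M(\phi\,t^{-1},\lambda)=\phi(\lambda)+(\phi\midd v)\,\lambda^{1/h},\qquad v=-h\,\phi^1. \label{shift}
\end{equation}
For a monomial $a=(\psi_1t^{-k_1-1})\cdots(\psi_rt^{-k_r-1})$ with $\psi_l\in\h$, the field is given by
the Wick formula
\begin{equation}
Y^M(a,\lambda)=\sum_P\ \prod_{\{b,c\}\in P}\frac{\kappa_{bc}}{\lambda^{k_b+k_c+2}}\
:\prod_{l\ \mathrm{unpaired}}\frac{\p_\lambda^{k_l}}{k_l!}Y^M(\psi_l\,t^{-1},\lambda):\,. \label{wick}
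\end{equation}
The sum runs over all sets $P$, possibly empty, of disjoint pairs in $\{1,\dots,r\}$, and normal ordering
puts derivatives to the right of variables. The $\kappa_{bc}$ are constants whose values we shall not need.

We write $Y^M(a,\lambda)=\sum_{m\in\frac1h\Z}a_{(m)}\lambda^{-m-1}$ and $W_{i,m}=(w_i)_{(m)}$. The elements
of $\W$ are fixed by $\sigma$, so $M$ is an untwisted $\W$-module \cite{BM}. In particular,
\begin{equation}
W_{i,m}=0\quad\mbox{for } m\notin\Z. \label{integer}
\end{equation}
The \textit{$\W$-constraints} on $\tau\in\hat M$ are the equations
\begin{equation}
W_{i,m}\tau=0,\qquad i=1,\dots,\ell,\quad m=0,1,2,\dots. \label{constraint}
\end{equation}
Any other generating set of $\W$ gives an equivalent system, see Remark \ref{rmk-gen}. By \cite{BM}, the
total descendant potential of the simple singularity with root lattice $Q$ is a solution. We are going to
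prove the following theorem of \cite{LYZ}.

\begin{thm}[Main Theorem]\label{main-thm}
A solution $\tau\in\hat M$ of \eqref{constraint} is determined by its constant term $\tau(0)$. Hence the
solution is unique up to a constant factor.
\end{thm}

Like \cite{LYZ}, we use the classical fact that the eigenvector $\phi^1$ is regular (see
\cite[\S3.17]{Hum}). For completeness we include the well-known Perron--Frobenius argument
(cf.\ \cite{BLM}).

\begin{lem}\label{lem-reg}
The only element of $W$ that fixes $v$ is the identity.
\end{lem}
\begin{prf}
Coxeter transformations are conjugate, so we may take $\sigma=s_+s_-$, where $s_\pm$ are the products of
the simple reflections in the two classes of a bipartition of the Dynkin diagram. The operator
$T=s_++s_-$ sends $y$ to $2y-\sum_j(y\midd\alpha_j)\alpha_j$, so in the coordinates $(y\midd\alpha_j)$ it
is the adjacency matrix of the diagram. Its Perron--Frobenius eigenvector $x$ lies in the open fundamental
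chamber, and belongs to the largest eigenvalue of $T^2=2+\sigma+\sigma^{-1}$. This eigenvalue is
$2+\zeta+\zeta^{-1}$, and its eigenspace is spanned by $v$ and $\bar v$. An element of $W$ that fixes $v$
is real, so it fixes $\bar v$ and $x$. It is therefore the identity \cite[\S1.12]{Hum}.
\end{prf}

\section{Proof of the Main Theorem}

Let $u_i=\nabla I_i(v)\in\h$, so that $(u_i\midd\xi)$ is the derivative of $I_i$ at $v$ in the direction
$\xi$. We first show that these vectors span $\h$, and then that their modes are the lowest parts of the
constraints.

\begin{lem}\label{lem-span}
The vectors $u_1,\dots,u_\ell$ span $\h$.
\end{lem}
\begin{prf}
Suppose that $\xi\ne0$ is orthogonal to all $u_i$. By the chain rule, $\p_\xi F(v)=0$ for every
$F\in S(\h)^W$. By Lemma \ref{lem-reg}, we can choose $a\in\h$ orthogonal neither to $\xi$ nor to any of
the vectors $gv-v$, $g\ne1$. The polynomial $F(x)=\prod_{g\in W}(gx-v\midd a)$ is invariant, and its
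factor with $g=1$ vanishes at $v$. Hence
\[\p_\xi F(v)=(\xi\midd a)\prod_{g\ne1}(gv-v\midd a)\ne0,\]
a contradiction.
\end{prf}

\begin{rmk}
The statement of Lemma \ref{lem-span} is classical, and is usually deduced from the factorization of the
Jacobian \cite[\S3.13]{Hum}. The product over the group is the familiar norm construction of invariant theory.
\end{rmk}

As in \cite{LYZ}, put $\deg t^{j,p}=p+m_j/h$ and $\deg\lambda=-1$. An operator has degree $d$ if it raises
the degree of homogeneous polynomials by $d$. Thus $\phi_{(n)}$ has degree $-n$.

Insert \eqref{shift} into \eqref{wick} and multiply out. In each of the resulting terms, an unpaired
factor $\psi\,t^{-k-1}$ of $a$ has become, up to a constant, either an \textit{operator factor}
$\p_\lambda^k\psi(\lambda)$ or a \textit{shift factor} $(\psi\midd v)\,\p_\lambda^k\lambda^{1/h}$.
Pairings and operator factors have the same degree as the factors of $a$ they replace, while a shift
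factor has a degree smaller by $\theta=1+1/h$. So a term with $s$ shift factors contributes to $a_{(m)}$
an operator of degree
\begin{equation}
\deg a-m-1-s\,\theta. \label{degree}
\end{equation}
In particular $a_{(m)}$ is a finite sum of homogeneous operators, and acts on $\hat M$ degree by degree.

\begin{lem}\label{lem-low}
Let $n\in\frac1h\Z$, $n>0$, and $m=n-m_i/h$. Then
\[W_{i,m}=(u_i)_{(n)}+\mbox{operators of degree}>-n.\]
\end{lem}
\begin{prf}
For $a=w_i$ the degree \eqref{degree} equals $-n+(m_i-s)\theta$, which exceeds $-n$ if $s<m_i$. A term
with no operator factor contributes a scalar, of degree $0>-n$. Every other term has at least $m_i$ shift
factors and at least one operator factor. As $\deg w_i=m_i+1$, it comes from $I_i$, has no pairing, and
has exactly one operator factor. For a monomial $\psi_0\cdots\psi_{m_i}$ of $I_i$ these terms add up to
\[\lambda^{m_i/h}\sum_b\psi_b(\lambda)\prod_{c\ne b}(\psi_c\midd v).\]
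By the Leibniz rule, their sum over the monomials of $I_i$ is $\lambda^{m_i/h}u_i(\lambda)$. The
coefficient of $\lambda^{-m-1}$ in this field is $(u_i)_{(n)}$.
\end{prf}

\begin{prfn}{Theorem \ref{main-thm}}
Let $\tau\ne0$ be a solution, and let $f$ be its nonzero homogeneous component of lowest degree. Take any
$i$ and any positive $n\in\frac1h\Z$. Since $m_i<h$, the number $m=n-m_i/h$ is greater than $-1$. So
$W_{i,m}\tau=0$, by \eqref{constraint} if $m$ is an integer and by \eqref{integer} if it is not. By Lemma
\ref{lem-low}, the component of degree $\deg f-n$ of this equation is
\[(u_i)_{(n)}f=0.\]
By Lemma \ref{lem-span}, it follows that $\phi_{(n)}f=0$ for all $\phi\in\h$ and $n>0$. In view of
\eqref{boson}, all partial derivatives of $f$ vanish. Thus $f$ is a nonzero constant, and $\tau(0)\ne0$.
So the linear map $\tau\mapsto\tau(0)$ is injective on the space of solutions.
\end{prfn}

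\begin{rmk}\label{rmk-gen}
The theorem holds for every generating set of $\W$, also one that is not of the form given in Theorem
\ref{thm-gen}. The reason is standard: for fixed $\tau$, the elements of $\W$ whose nonnegative modes
kill $\tau$ form a vertex subalgebra. Indeed, the vacuum is such an element, and if $a,b$ are two such
elements, then for $k\in\Z$ and $m\ge0$ the Borcherds identity gives
\[(a_{(k)}b)_{(m)}\tau=\sum_{j\ge0}(-1)^j\binom{k}{j}
\left(a_{(k-j)}b_{(m+j)}-(-1)^k\,b_{(k+m-j)}a_{(j)}\right)\tau=0.\]
The identity extends from $M$ to $\hat M$ because, by \eqref{degree}, the degrees of $a_{(k-j)}$ and
$b_{(k+m-j)}$ tend to $+\infty$ with $j$. Hence the constraints of any generating set are equivalent to
those of the whole of $\W$, which are the constraints stated in \cite{BM}.
\end{rmk}

\section{Application to the computation of $\tau$}

The proof gives a recursion for $\tau$ in terms of any generators as in Theorem \ref{thm-gen}. By
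\eqref{degree} and Lemma \ref{lem-low}, for $n>0$ we can write
\[W_{i,\,n-m_i/h}=(u_i)_{(n)}-\sum_{k\ge1}R_{i,n}^k,\qquad \deg R_{i,n}^k=-n+k\theta,\]
where $R_{i,n}^k=0$ for $k>m_i$. Let $u^1,\dots,u^\ell$ be the basis of $\h$ dual to $u_1,\dots,u_\ell$.
By \eqref{boson}, the operator that multiplies a homogeneous polynomial by its degree is
\[\sum_{n>0}\sum_j(\phi_j)_{(-n)}\phi^j_{(n)}=\sum_{n>0}\sum_i(u^i)_{(-n)}(u_i)_{(n)}.\]
Therefore the homogeneous components $\tau_D$ of a solution satisfy
\[D\,\tau_D=\sum_{k=1}^{h-1}K_k\,\tau_{D-k\theta},\qquad K_k=\sum_{n>0}\sum_i(u^i)_{(-n)}R_{i,n}^k.\]
On a polynomial, only finitely many terms of $K_k$ act nontrivially. Recursions of this kind were given by
Alexandrov \cite{Al} for $A_1$ and by Zhou \cite{Zh} for type $A$.

Finally, consider the $D_4$ singularity, for which $h=6$ and the exponents are $1,3,3,5$. In the standard
orthonormal coordinates on $\h=\C^4$, take $\sigma(x_1,x_2,x_3,x_4)=(-x_3,x_1,x_2,-x_4)$. Then $v$ is a
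multiple of $(\zeta^2,\zeta,1,0)$. The gradients at $v$ of the usual invariants
\[\sum x_j^2,\qquad \sum x_j^4,\qquad x_1x_2x_3x_4,\qquad \sum x_j^6\]
are nonzero multiples of
\[(\zeta^2,\zeta,1,0),\qquad(1,-1,1,0),\qquad(0,0,0,1),\qquad(\zeta^{-2},\zeta^{-1},1,0).\]
They form a basis, in agreement with Lemma \ref{lem-span}. The two middle vectors are not proportional to
the basis vectors $\phi^2,\phi^3$ used in \cite{LYZ}, which is why the two generators of degree four are
recombined there. For the proof above they can be left as they are.

\end{document}
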